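\documentclass[12pt]{article}
\usepackage[indentafter]{titlesec}
\titleformat{name=\section}{}{\thetitle.}{0.8em}{\centering\scshape}
\titleformat{name=\subsection}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

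\title{\large\bfseries Cayley graphs of virtually nilpotent groups\\ whose Green series are not D-algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finitely generated virtually nilpotent group which is not virtually abelian has a finite symmetric generating set, with no repeated generator, whose Green series satisfies no algebraic differential equation. There are even infinitely many such sets with differentially independent Green series. The proof is analytic: we prescribe the bottom of the spectrum of the Cayley graph, and show that the expansion of the Green function there diverges at a forbidden rate.
\end{abstract}

Let $S$ be a finite generating set, or multiset, of a group $G$. The \emph{Green series} (or cogrowth series) counts the words over $S$ which represent the identity:
\[ \Gamma_{(G,S)}(z)=\sum_{n\ge0}\#\{(g_1,\ldots,g_n)\in S^n\mid g_1\cdots g_n=e\}\cdot z^n. \]
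One asks how the structure of $G$ is reflected by the position of this series in the chain
\[ \text{rational}\subset\text{algebraic}\subset\text{diagonal of rational}\subset D\text{-finite}\subset D\text{-algebraic}. \]
Several families of groups are known to lie inside the chain:
\begin{itemize}[leftmargin=8mm]
\item Rational Green series characterize finite groups, by a theorem of Kouksov \cite{Kouksov}.
\item If $G$ is virtually $F_m\times\Z^n$, in particular if it is virtually abelian, then all its Green series are diagonals of rational series. This is due to Bishop \cite{Bishop}.
\item Aggarwal, Elder and Rechnitzer \cite{AER} found further $D$-finite examples, including three presentations of the braid group $B_3$.
\end{itemize}
In the other direction:
\begin{itemize}[leftmargin=8mm]
\item Garrabrant and Pak \cite{GP} gave Green series of linear groups which are not $D$-finite, answering a question of Kontsevich. Bell and Mishna \cite{BM} treated all amenable groups of superpolynomial growth.
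\item Katzarkov, Kontsevich and Stanley then asked whether Green series are at least $D$-algebraic, see \cite[\S1.2]{PS}. Pak and Soukup \cite[\S3.3]{PS} obtained a counterexample in a large unitriangular group, conditionally on a Diophantine conjecture.
\end{itemize}
The work closest to ours is the following.

\begin{thm*}[Bodart \cite{Bodart}]
The Green series of $H_3(\Z)\rtimes C_2=\la x,t\mid [x,[x,x^t]]=t^2=e\ra$, for the multiset made of $x$, $x^{-1}$ and eight copies of $t$, is not $D$-finite.
\end{thm*}

We extend this theorem to every virtually nilpotent group for which it can hold. At the same time we remove the multiplicities, and replace $D$-finite by $D$-algebraic.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated virtually nilpotent group which is not virtually abelian. Then $G$ has a finite symmetric generating \emph{set} $S\not\ni e$ such that $\Gamma_{(G,S)}(z)$ is not $D$-algebraic.

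More precisely, let $S_0\subset G$ be any finite set without elements of order at most $2$. There are such generating sets $S_1,S_2,\ldots$, all containing $S_0$, for which the series $\Gamma_{(G,S_i)}(z)$ and all their derivatives are algebraically independent over $\C(z)$.
\end{thm}

The arithmetic proofs of \cite{GP,Bodart} make some generators expensive by repeating them, and then reduce modulo a power of $2$. We keep the idea of expensive generators, but the price is now an order of vanishing at the bottom of the spectrum. The Green function has an asymptotic expansion at that point, whose $n$-th coefficient is essentially a sum of powers of areas of closed paths. Paths of length about $n/\log n$ dominate, and the coefficient has size $(n/\log^2n)^n$. The logarithm is incompatible with any algebraic differential equation.

Together with the theorems of Bishop and Gromov \cite{Gromov}, Theorem \ref{thm:main} gives:

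\begin{cor}
For a group $G$ of polynomial growth, the following are equivalent:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $G$ is virtually abelian;
\item the Green series of every Cayley graph of $G$ is the diagonal of a rational series;
\item the Green series of every Cayley graph of $G$ is $D$-finite;
\item the Green series of every Cayley graph of $G$ is $D$-algebraic.
\end{enumerate}
\end{cor}

\section{$D$-algebraic series}

\begin{defi}
An element $f$ of an extension of a differential field $\Bbbk$ is \emph{$D$-algebraic over $\Bbbk$} if $f,f',f'',\ldots$ are algebraically dependent over $\Bbbk$. By default $\Bbbk=\C(z)$.
\end{defi}

In characteristic zero, these elements form a differential field \cite[Chapter II]{Kolchin}, which is stable under differential automorphisms fixing $\Bbbk$. We write $\C\{x\}$ for the ring of convergent power series, and $\C(\{x\})$ for its fraction field.

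We shall pass from a function to a part of its asymptotic expansion. Given integers $W,Q\ge1$, put
\[ \rho_n=\frac{n+Q}W-1,\qquad
s_n(\lambda)=\begin{cases}-\dfrac{\pi\lambda^{\rho_n}}{\sin\pi\rho_n}&\text{if }\rho_n\notin\Z,\\[3mm]
-(-\lambda)^{\rho_n}\log\lambda&\text{if }\rho_n\in\Z.\end{cases} \]
The function $s_n$ is the singular part of $\int_0^\varepsilon E^{\rho_n}(E+\lambda)^{-1}dE$. Integrating by parts, we get for every integer $d\ge0$
\begin{equation}\label{eq:sing}
\int_0^\varepsilon\frac{E^{\rho_n+d}\,dE}{(E+\lambda)^{1+d}}=\binom{\rho_n+d}{d}s_n(\lambda)+\text{a function analytic at }0.
\end{equation}

\begin{prop}\label{prop:extract}
Let $\Gc$ be smooth on $(0,1]$. Suppose that, for each $i$ and all large $M$, the first $i$ derivatives of $\Gc-\sum_{n<M}a_ns_n$ are bounded. If $\Gc$ satisfies near $0$ a nontrivial algebraic differential equation with coefficients in $\C\{\lambda\}$, then $\sum_na_{Wn}x^n$ is $D$-algebraic over $\C(\{x\})$.
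\end{prop}

\begin{proof}
By Taylor's formula, $\Gc$ has an asymptotic expansion $\hat\Gc\in\C[[\lambda]]+\sum_na_ns_n$ which may be differentiated termwise. So $\hat\Gc\in\C((\lambda^{1/W}))[\log\lambda]$ satisfies the same equation. So do its images under the differential automorphisms $\log\lambda\mapsto\log\lambda+1$ and $\lambda^{1/W}\mapsto\zeta\lambda^{1/W}$, where $\zeta^W=1$. If $W\mid Q$, the first automorphism lets us isolate the coefficient of $\log\lambda$. If $W\nmid Q$, the others let us isolate the exponents in $Q/W+\Z$. In both cases we obtain a nonzero multiple of $\lambda^{\rho_0}\sum_na_{Wn}(-\lambda)^n$.
\end{proof}

\section{Divergent series and logarithmic corrections}

Formal solutions of algebraic differential equations diverge at most like a power of $n!$, and this power is controlled by the Newton polygon of the linearized equation \cite{Malgrange}. We need a statement in the same spirit, and we prove it directly. It may be compared with Klazar's theorem \cite{Klazar} on the Bell numbers, whose growth is similar, although his proof relies on a functional equation.

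\begin{thm}\label{thm:growth}
Let $W\ge2$ be an integer, and let $f=\sum a_nx^n\in\C[[x]]$ satisfy
\[ 0<\limsup_{n\to\infty}\ |a_n|^{1/n}\Big(\frac{\log^2n}{n}\Big)^W<\infty. \]
Then $f$ is not $D$-algebraic over $\C(\{x\})$.
\end{thm}

\begin{proof}
Let $(\beta_n)$ be positive, nondecreasing, and equal to $n^{W-1}/\log^{2W}n$ for large $n$. Put $B_n=n!\,\beta_1\cdots\beta_n$. Then $B_n^{1/n}\asymp(n/\log^2n)^W$, and
\begin{equation}\label{eq:super}
\prod_jB_{m_j}\le B_N\cdot\frac{\prod_jm_j!}{N!}\qquad\text{whenever }\sum_jm_j=N.
\end{equation}
After rescaling $x$, the numbers $b_n=|a_n|/B_n$ satisfy $\limsup b_n^{1/n}=1$.

We first select peaks, in the manner of P\'olya. Let $\eta=1.1$. Take $n_0$ along a sequence on which $b_{n_0}^{1/n_0}\to1$, and let $m=n$ maximize $b_m\eta^{-|m-n_0|}$. Then $\eta^nb_n\ge\eta^{n_0}b_{n_0}\to\infty$. We obtain arbitrarily large $n$ with
\begin{equation}\label{eq:peak}
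b_n\ge\eta^{-n}\qquad\text{and}\qquad b_m\le\eta^{|m-n|}b_n\ \text{ for all }m.
\end{equation}

Let $\vartheta=x\frac d{dx}$. Suppose that $\Phi(f,\vartheta f,\ldots,\vartheta^df)=0$, where $\Phi\in\C\{x\}[Y_0,\ldots,Y_d]$ is nonzero and of minimal total degree $q$. By minimality, the polynomials
\[ L_t(m)=\sum_im^i\cdot[x^t]\frac{\partial\Phi}{\partial Y_i}(f,\ldots,\vartheta^df)\qquad(t\ge0) \]
are not all zero. Let $t_0$ be the largest $t$ maximizing $\deg L_t-Wt$. Fix a large $M>t_0$, take $n$ as in \eqref{eq:peak}, and consider the coefficient of $x^N$ in the equation, where $N=n+t_0$. It is a sum of $O(n^q)$ products. Each consists of the $m_0$-th coefficient of a convergent series and of at most $q$ factors $m_j^{i_j}a_{m_j}$, with $\sum_{j\ge0}m_j=N$.

(1) The products in which $m_j>N-M$ for some $j\ge1$ add up to $\sum_{t<M}L_t(N-t)a_{N-t}$. By \eqref{eq:peak}, the term of index $t$ is
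\[ O\big(n^{\deg L_t}(n/\log^2n)^{W(t_0-t)}|a_n|\big). \]
For $t\ne t_0$ this is $o(n^{\deg L_{t_0}}|a_n|)$, since the logarithm breaks the ties between powers of $n$. So the modulus of the sum is at least a positive constant times $|a_n|$.

(2) If $m_0$ is the largest index, the product is at most $C^nB_N/B_{m_0}$, with $m_0\ge N/(q+1)$. This is superexponentially small compared with $|a_n|\ge\eta^{-n}B_n$.

(3) In the remaining products the largest index is, say, $m_1=N-k$ with $k\ge M$. All other indices are at most $\min(k,N/2)$, so Stirling's formula gives $N!/\prod m_j!\ge N^{-C}\max(2,N/k)^k$. We use \eqref{eq:peak} for $m_1$, and the bound $O(\eta^mB_m)$ for the other coefficients. By \eqref{eq:super}, the product is at most
\[ n^C|a_n|\cdot\eta^{2k}\max(2,N/k)^{-k}=O(n^{C-M}|a_n|), \]
where the exponent $C$ does not depend on $M$.

For large $M$, the products in (2) and (3) cannot cancel those in (1), a contradiction.
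\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The ring $\C[G]$ acts on $\ell^2(G)$ by left convolution. Norms of its elements and inequalities between them refer to this action. We write $a^*$ for the adjoint, and $a^g=g^{-1}ag$ for $g\in G$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Coordinates and orders}

We use standard facts on nilpotent groups, see \cite{Segal}. Fix a torsion-free nilpotent normal subgroup $N$ of finite index in $G$. Its class $s$ is at least $2$. Let $K_i$ be the set of elements of $N$ having a positive power in the $i$-th term of the lower central series. For $i\le s$, the group $K_i/K_{i+1}$ is nontrivial and free abelian, and $G$ acts on it through $F=G/N$.

Put $K=K_2$. A Mal'cev basis adapted to $(K_i)$ identifies $K$ with $\Z^r$, and each coordinate has a \emph{level} $i\in\{2,\ldots,s\}$. The group law and the automorphisms of $K$ are polynomial. If $t\in K_i$ has word length at most $n$ in $G$, then:
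\begin{itemize}[leftmargin=8mm]
\item the coordinates of $t$ of level $i'$ are $O(n^{i'})$;
\item the coordinates of $tx-x$ vanish below level $i$, and are those of $t$ at level $i$. At a level $i'>i$, they are polynomials of degree at most $s$ in the coordinates of $x$ of level $<i'$, with coefficients $O(n^s)$.
\end{itemize}
Let $K^\circ\le K$ be the preimage of $2\cdot(K/K_3)$. Let $X$ be the set of nontrivial characters $K/K^\circ\to\{\pm1\}$, and
\[ J=\{a\in\C[K]\mid\chi(a)=0\text{ for all }\chi\in X\}. \]
All three are invariant under $G$. The sum of any transversal of $K/K^\circ$ lies in the ideal $J$. This is what will allow us to work with nonnegative coefficients.

Consider the odd integers $w_i=(12s+1)^{i-2}$, and put $w=w_s$ and $W=2w$. For a coordinate $x_j$ of level $i$, we give \emph{degree} $w_i$ to $\partial_j$ and degree $-w_i$ to $x_j$. For $a\in\C[K]$ and $\chi\in X$, define the formal differential operator
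\[ a_\chi=\sum_{t\in K}a(t)\chi(t)\sum_\alpha\frac{(t^{-1}x-x)^\alpha}{\alpha!}\,\partial^\alpha . \]
It has finitely many terms in each degree, and $a(\chi\varphi)=\chi\cdot a_\chi\varphi$ for every polynomial $\varphi$. Hence $a\mapsto a_\chi$ is multiplicative. The inner sum is the exponential of a right-invariant vector field, which is divergence-free. So for real $a$, the formal transpose of $a_\chi$ is $(a^*)_\chi$.

We also view these operators on the Fourier side, where $\partial_j=\ii\theta_j$ and $x_j=\ii\,\partial/\partial\theta_j$. We write $|\alpha|$ for the degree of $\theta^\alpha$, and put
\[ Q=\sum_j\deg\theta_j,\qquad \la x\ra=1+\sum_j|x_j|^{1/\deg\theta_j}. \]

\begin{defi}\label{def:order}
An element $a\in\C[K]$ has \emph{order $d$} if there is $C$ with the following property. For all $\chi\in X$, $n\ge1$ and $g\in G$ of length at most $n$, we have $(a^g)_\chi=\sum_{m\ge0}A_m$, where
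\begin{itemize}[leftmargin=8mm]
\item $A_m$ is a linear combination of noncommutative monomials in the $x_j,\partial_j$, each of degree $d+m$ and with at most $m/10$ factors $x_j$;
\item the moduli of its coefficients add up to at most $C^{m+1}n^{m/10}$.
\end{itemize}
We call $m$ the \emph{excess}. Note that $A_0$ and $A_1$ are polynomials in $\theta$. If $A_0=\sigma$ and $A_1=0$ for all $g$ and $\chi$, we say that $a$ has \emph{symbol} $\sigma$.
\end{defi}

Orders add under products. They are preserved by linear combinations, conjugation and adjoints, and order $d+1$ implies order $d$.

\begin{lemma}\label{lem:order}
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item Elements of $\C[K]$ have order $0$, and elements of $J$ have order $1$. If $t\in K_i\cap K^\circ$, then $1-t$ has order $w_i$, with $A_0=\ii\,\overline{t^g}\cdot\theta$. Here the bar keeps only the coordinates of level $i$.
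\item If $a$ is real, self-adjoint and of even order, then $A_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t\in K_i$. The nonconstant terms in the Taylor series attached to $t^g$ are built from factors of two kinds. The first are bounded multiples of $\partial_j$, with $j$ of level $i$. The second have a coefficient $O(n^s)$, contain at most $s$ factors $x_j$, and have degree at least $(11s+1)w_i$. A term with $k$ factors of the second kind has degree at least $w_i+10sk$. So these terms satisfy the bounds of Definition \ref{def:order} with $d=w_i$. The constant term of $(a^g)_\chi$ is $\chi(a^g)$, and all three claims follow.

(b) The operator $A_1$ is equal to its transpose. It has constant coefficients and odd degree. As all $w_i$ are odd, each of its monomials contains an odd number of derivatives. So $A_1$ is also the opposite of its transpose.
\end{proof}

\subsection{A degenerate Laplacian}

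Let $\Sigma$ be the sum of a transversal of $K/K^\circ$, and $\Theta=\Sigma^*\Sigma\in J^2$. For $2\le i\le s$, lift a finite $F$-invariant generating set of $(K_i\cap K^\circ)/K_{i+1}$, and let $\Yc_i$ be the family of the corresponding elements $1-t$. To $\Yc_2$ we add the conjugates of $\Theta$ by a transversal of $G/N$ containing $e$. Put
\[ T_Y=(1-t)^{w/w_i}+(1+t)^{w/w_i}\,\Theta^w\qquad\text{for }Y=1-t\in\Yc_i, \]
and $T_Y=Y^w$ for the conjugates of $\Theta$. These elements have nonnegative integer coefficients and order $w$. By Lemma \ref{lem:order}, the element $\Delta=\sum_YT_Y^*T_Y$ has order $W$ and symbol
\[ p(\theta)=\sum_{i=2}^s\ \sum_{1-t\in\Yc_i}(\bar t\cdot\theta)^{W/w_i}. \]
This polynomial is homogeneous of degree $W$, and positive away from $0$. Each $Y$ is a normal operator, and $\|(1-t)^{w/w_i}f\|\le\|T_Yf\|+C\|T_\Theta f\|$. Hence $\Delta\ge c\,(Y^*Y)^w$ for all $Y$.

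The next two lemmas show that only Taylor expansions at $X$ matter at the bottom of the spectrum. Let $J_2=\C[G]J$, and for $i\ge3$ let $J_i$ be the kernel of $\C[G]\to\C[G/K_i]$. These are two-sided ideals, closed under adjoints, and $J_{s+1}=0$.

\begin{lemma}\label{lem:local}
Let $P\in\C[G]$ be self-adjoint with $P\ge c\Delta$. For each $j$ there is $m$ such that $\sup_{\lambda>0}\|(P+\lambda)^{-j}a\|<\infty$ for all $a\in J_2^m$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral projection of $P$ on $[0,\varepsilon]$, with $\varepsilon\le1$. Let $\gamma_i=(4w)^{i-s-1}$. We claim that
\[ \|aE\|=O(\varepsilon^{\gamma_{i_1}+\dots+\gamma_{i_n}})\qquad\text{for all }a\in J_{i_1}\cdots J_{i_n}. \]
The lemma follows for $m\gamma_2>j$, by a dyadic decomposition of the spectrum and by taking adjoints.

We argue by induction on $n$, the case $n=0$ being trivial, and for fixed $n$ by downward induction on $i_1+\dots+i_n$. We have $J_i=\C[G]\Yc_i+J_{i+1}$. Moreover $G$ permutes the family $\Yc_i$ through $F$, in such a way that $Y^g\equiv Y\cdot g\bmod J_{i+1}$, where $Y\cdot g$ denotes the permuted element. So we may assume that $a=Y_1\cdots Y_n$ with $Y_k\in\Yc_{i_k}$. If $i\le i'$, then $[\Yc_i,\Yc_{i'}]\subset J_{i'+1}$ and $\gamma_{i'+1}\ge\gamma_i+\gamma_{i'}$. We may therefore reorder the factors, and assume that $i=i_1$ is the smallest index.

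Let $I=\Yc_{i_2}\times\dots\times\Yc_{i_n}$ and $\gamma=\gamma_{i_2}+\dots+\gamma_{i_n}$. Let $G$ act on $\ell^2(G)^I$ by $(gf)_{\mathbf y}=g f_{\mathbf y\cdot g}$. This is a multiple of the regular representation, by Fell's absorption principle, so our operator inequalities remain valid. The subgroup $K$ acts trivially on $I$. For a unit vector $v\in\ell^2(G)$, put
\[ f=(Y_2\cdots Y_nEv)_{(Y_2,\ldots,Y_n)\in I}. \]
By induction $\|f\|=O(\varepsilon^\gamma)$. The components of $Pf$ are $Y_2\cdots Y_nPEv$, up to terms $a'Ev$ where $a'$ lies in a product of $n-1$ ideals with one index raised. Since $1\ge\gamma_{i+1}-\gamma_i\ge2w\gamma_i$, we get $\|Pf\|=O(\varepsilon^{\gamma+2w\gamma_i})$. H\"older's inequality now gives
\[ \|Y_1f\|^2\le\la(Y_1^*Y_1)^wf,f\ra^{1/w}\|f\|^{2-2/w}\le C\la Pf,f\ra^{1/w}\|f\|^{2-2/w}=O(\varepsilon^{2\gamma+2\gamma_i}).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:divide}
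For each $m$, there are $d$ and finitely many $a_i\in J^m$ with the following property. Suppose that $f\colon K\to\C$ satisfies $\sum_x|f(x)|\la x\ra^d\le1$, and that $\sum_xf(x)\chi(x)x^\alpha=0$ for all $\chi\in X$ and $|\alpha|\le d$. Then $f=\sum_ia_if_i$ with $\|f_i\|_{\ell^1}\le C$.
\end{lemma}

\begin{proof}
The ideal $J$ has finite codimension and is finitely generated as a right ideal, so the same holds for $J^m$. Let the $a_i$ be generators of $J^m$. Let $\pi$ be the projection of $\C[K]$ onto a complement of $J^m$, along $J^m$.

The composition factors of the $K$-module $\C[K]/J^m$ belong to $X$. As $K$ is nilpotent, this module is a direct sum of unipotent modules twisted by characters in $X$. So the coordinates of $\pi(x)$, for $x\in K$, are linear combinations of functions $\chi(x)x^\alpha$.

For a generator $t$ of $K$, we have $xt-\pi(xt)=(x-\pi(x))t+(\pi(x)t-\pi(xt))$. The last term lies in $J^m$ and depends linearly on $\pi(x)$. By induction on the word length, $x-\pi(x)=\sum a_if_{i,x}$ with $\|f_{i,x}\|_{\ell^1}$ polynomially bounded. Multiply by $f(x)$ and sum. For large $d$, the term $\sum f(x)\pi(x)$ vanishes.
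\end{proof}

\subsection{Cheap and expensive letters}

The rational Mal'cev completion of $N/K_3$ is filtered by $\Q$-vector spaces, so any extension of the finite group $F$ by it splits. Using Maschke's theorem, we get an embedding
\[ G/K_3\hookrightarrow(V\oplus Z)\rtimes F,\qquad(\xi,v)(\xi',v')=\big(\xi+\xi',\,v+v'+\tfrac12[\xi,\xi']\big), \]
where $V$ and $Z=(K/K_3)\otimes\Q=[V,V]$ are $\Q[F]$-modules.

Choose an $F$-invariant lattice $\Lambda\subset V$, with a finite symmetric $F$-invariant generating set $\Xi\not\ni0$. After multiplying both by an integer, we have $\Xi\subset N/K_3$ and $\frac12[\Lambda,\Lambda]\subset K^\circ/K_3$. Lift $\Xi$ to a symmetric subset of $N$. Its elements are the \emph{cheap letters}.

The \emph{expensive letters} form a finite symmetric generating set $\Hc\supset S_0$ of $G$, with $e\notin\Hc$. We require that, if $h\in\Hc$ is an involution, then so is every element of $hK$. To arrange this, include generators of $K$, and replace each offending $h$ by another element of $hK$.

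A word $\omega$ over $\Xi\sqcup\Hc$ is \emph{closed} if its value $\bar\omega$ lies in $K$. Its \emph{area} $v(\omega)$ is then the image of $\bar\omega$ in $K/K_3$, seen as a vector with coordinates of level $2$. Closed words in cheap letters have their values in $K^\circ$.

Let $\mu$ be the probability measure on $\{p=1\}$ given by weighted polar coordinates. Thus, for a homogeneous function $h$ of degree $n$,
\begin{equation}\label{eq:polar}
\int h(\theta)\,\phi(p(\theta))\,\frac{d\theta}{(2\pi)^r}=C_p\int h\,d\mu\int_0^\infty\phi(E)E^{\rho_n}dE,
\end{equation}
with $C_p>0$. The norms $\|v\|_\ell=(\int|v\cdot\theta|^\ell d\mu)^{1/\ell}$ are equivalent to the Euclidean norm $|v|$, uniformly in $\ell\ge1$.

As far as area is concerned, an expensive letter is worth boundedly many cheap ones:

\begin{lemma}\label{lem:round}
There is an integer $C_0$ with the following property. Let $\omega$ be a closed word with $k$ cheap letters and $j\ge1$ expensive letters, and let $\ell\ge1$. One can associate to $(\omega,\ell)$ a closed word $\omega'$ made of $k'$ cheap letters, with
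\[ k+j\le k'\le k+C_0j\qquad\text{and}\qquad\|v(\omega')\|_\ell\ge\|v(\omega)\|_\ell. \]
Given $\omega'$ and $j$, there are at most $|\Hc|^j(k'+1)^{3j}$ possibilities for $\omega$.
\end{lemma}

\begin{proof}
Write $\omega=u_0h_1u_1\cdots h_ju_j$, where the $h_i$ are the expensive letters. Push their $F$-components to the right. In $V\oplus Z$ we obtain
\[ \bar\omega=u_0'\,(\eta_1,\zeta_1)\,u_1'\cdots(\eta_j,\zeta_j)\,u_j'. \]
Here the $\eta_i,\zeta_i$ are bounded. The cheap word $u_i'$ is the image of $u_i$ under an element of $F$ determined by $h_1,\ldots,h_i$. Put $\tau_i=\eta_1+\dots+\eta_i$, so that $\tau_0=0$ and $\tau_j\in\Lambda$.

The vector $v(\omega)-\sum\zeta_i$ is half the sum of the brackets of all pairs of steps, taken in order. As $[\tau_i,\tau_i]=0$, it is an affine function of each of $\tau_1,\ldots,\tau_{j-1}$ separately. By convexity, we can move these points one at a time to a vertex of their cell in $\Lambda$, without decreasing its norm. The new $\eta_i$ are bounded and lie in $\Lambda$. Replacing them by cheap words of bounded length, we get a closed cheap word whose area $v'$ satisfies $\|v'\|_\ell\ge\|v(\omega)\|_\ell-Cj$.

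Commutators of cheap letters generate a lattice in $Z$. Appending $O(j)$ of them, we can add to $v'$ a vector at bounded distance from $C'j\,v'/\|v'\|_\ell$ (in any direction if $v'=0$). For large $C'$ this makes up for the loss. Finally, append $j$ pairs $\xi\xi^{-1}$ to ensure $k'\ge k+j$.

To recover $\omega$ from $\omega'$, it suffices to know the $h_i$ and the $2j+1$ positions delimiting the $u_i'$.
\end{proof}

We fix $H=WC_0+4$.

\subsection{The generating set}

\begin{prop}\label{prop:set}
There are a finite symmetric set $S$ with $\Hc\subset S\subset G\setminus\{e\}$, an integer $c_S$ as large as we wish, and $\kappa>0$, such that $P=\kappa\big(c_S+\sum_{g\in S}g\big)$ satisfies $P\ge\kappa\Delta$ and
\[ P=D+\sum_{y\in\Xi\sqcup\Hc}y\,b_y\qquad\text{with }D,b_y\in\C[K]. \]
Here $D$ has order $W$ and symbol $p$. For $y\in\Xi$, the element $b_y$ has order $2W$ and symbol $\kappa p^2$. For $y\in\Hc$, it has order $W+H$.
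\end{prop}

\begin{proof}
(1) We first build the terms $yb_y$, using products in the style of Prouhet. Fix a large $m$. Consider
\[ \Pi=\prod_{i=1}^m\Big(1+\sum_{\mathfrak c}t_{i,\mathfrak c}\Big)\in J^m, \]
where $\mathfrak c$ runs over the nontrivial cosets of $K^\circ$ in $K$, and the $t_{i,\mathfrak c}\in\mathfrak c$ are variables. Each use of $\Pi$ or $\Pi'$ below involves new variables. Note that $(\Pi-1)(\Pi'-1)\equiv1\bmod J^m$.

For one $\xi$ in each pair $\xi^{\pm1}$ of cheap letters, write $\Delta\xi\Delta$ as a sum of elements $g\in\xi K$, with repetitions. Replace each $g$ by $g(\Pi-1)(\Pi'-1)$, and add the adjoint. For one $h$ in each pair $h^{\pm1}$ of expensive letters, take $h\Pi+(h\Pi)^*$. If $h$ is an involution, take only $h\Pi$, which is already self-adjoint. The total is a self-adjoint element
\[ U\in\sum_{\xi\in\Xi}\xi\,(\Delta^\xi\Delta+J^m)+\sum_{h\in\Hc}hJ^m. \]

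We claim that the variables can be chosen so that the terms of $U$ are distinct and different from $e$. The terms without variables are the elements of $\Hc$, each taken once. For any other pair of terms there are two cases. Either some variable occurs in exactly one of them, and only once. Or they are inverse to each other, and one of them ranges over a coset of $K$ on which $g^2$ is not identically $e$. So each unwanted equality is a proper algebraic condition on the coordinates of the variables. Cosets of $K^\circ$ are Zariski dense in $\R^r$, which proves the claim. Thus $U$ is the sum of a symmetric set $S'\supset\Hc$.

Lemma \ref{lem:local}, applied to $\Delta$, gives $m'$ such that $\|af\|\le C_a\|\Delta f\|$ for all $a\in J_2^{m'}$. We have $U\in\sum_\xi\Delta\xi\Delta+J_2^m$. So, if $m\ge2m'$, then $|\la Uf,f\ra|\le C\|\Delta f\|^2$, and hence $U\ge-C_1\Delta$ for some $C_1$. We also take $m\ge\max(2W+2,W+H)$.

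(2) We now dominate $U$, by spreading each $T_Y$ into Sidon sets. Write $5T_Y=\sum_jt_j$, where the indices are grouped in blocks of five carrying the same element of $K$. Let $d$ bound the number of indices for all $Y$. Choose elements $z_j$ in the central subgroup $K_s\cap K^\circ$ of $K$, with product $e$ on each block, and put
\[ T_{Y,\nu}=\sum_jz_j^\nu\,t_j\qquad(1\le\nu\le d). \]
On each block, $\sum(z_j^\nu-1)$ lies in the square of the augmentation ideal of $K_s\cap K^\circ$. So $T_{Y,\nu}-5T_Y$ has order $2w\ge w+1$.

As in Tur\'an's power sum method, consider $\prod_j(1-z_j^{-1}\mathsf X)=1+\sum_{\nu\ge1}e_\nu\mathsf X^\nu$. This polynomial vanishes at every $z_j$, so $5T_Y=-\sum_\nu e_\nu T_{Y,\nu}$. As $\sum\|e_\nu\|\le2^d$, we get
\[ T_Y^*T_Y\le4^d\sum_\nu T_{Y,\nu}^*T_{Y,\nu},\qquad\text{whatever the }z_j. \]
Let $D_0$ be the sum of the $T_{Y,\nu}^*T_{Y,\nu}$ over all $Y$ and $\nu$, and over $q$ separate choices of the $z_j$ for each $Y$. Then $D_0\ge q4^{-d}\Delta$. By Lemma \ref{lem:order}(b), $D_0$ has order $W$ and symbol $25qd\cdot p$. Take any $q\ge4^d(C_1+1)$, so that $D_0+U\ge\Delta$.

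The diagonal terms of $D_0$ add up to an integer $c_S\ge q$. The other terms have the form $t_i^{-1}t_j(z_i^{-1}z_j)^\nu$ with $i\ne j$. Each of them, and each quotient of two of them, involves a nontrivial monomial in at most four of the variables $z$. Since blocks have size five, this monomial is not constant on the lattice of admissible choices. Avoiding finitely many proper affine subspaces, we make these terms distinct and outside $S'\cup\{e\}$. They form a symmetric set $S''$.

It remains to take $S=S'\sqcup S''$, $\kappa=1/(25qd)$ and $D=\kappa D_0$.
\end{proof}

\subsection{Expanding the Green function}

We study $\Gc(\lambda)=\la(P+\lambda)^{-1}\delta_e,\delta_e\ra$ as $\lambda\to0^+$. We adapt the classical parametrix construction for resolvents \cite{Seeley}.

Give degree $W$ to $\lambda$, and put $R=(p+\lambda)^{-1}$. The \emph{cost} of a word with $k$ cheap and $j$ expensive letters is $Wk+Hj$. For $\chi\in X$, define formal sums $\sigma_\omega=\sigma_{\omega,\chi}(\theta,\lambda)$ by
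\begin{equation}\label{eq:rec}
(D_\chi+\lambda)\,\sigma_\emptyset=1,\qquad\big((D^{y\bar\omega})_\chi+\lambda\big)\,\sigma_{y\omega}=-(b_y^{\bar\omega})_\chi\,\sigma_\omega.
\end{equation}
These equations are solved by Neumann series: if $(D^g)_\chi=p+D'$, the inverse of $(D^g)_\chi+\lambda$ is $R-RD'R+\cdots$. The part $\sigma_{\omega,m}$ of $\sigma_\omega$ of degree $m-W$ is a finite linear combination of terms $\theta^\alpha R^{1+d}$. It vanishes if $m$ is less than the cost of $\omega$.

Let $\omega$ be closed, and let $x_\omega\in\Z^r$ be the coordinates of $\bar\omega^{-1}$. Write the part of degree $n-W$ of $e^{\ii x_\omega\cdot\theta}\sigma_\omega$ as $\sum_dh_d(\theta)R^{1+d}$, and put
\[ a_n(\omega,\chi)=\sum_d\binom{\rho_n+d}d\int h_d\,d\mu,\qquad a_n=C_p\sum_{\chi\in X}\ \sum_{\omega\text{ closed}}\chi(\bar\omega)\,a_n(\omega,\chi). \]
Only words of cost at most $n$ contribute to $a_n$.

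\begin{prop}\label{prop:expand}
For each $i$ and all large $M$, the first $i$ derivatives of $\Gc-\sum_{n<M}a_ns_n$ are bounded on $(0,1]$.
\end{prop}

\begin{proof}
Let $\psi$ be smooth, supported in $[-1,1]^r$, and equal to $1$ near $0$. Put
\[ \varphi_{\omega,\chi}(x)=\int e^{\ii x\cdot\theta}\psi(\theta)\sum_{m<M}\sigma_{\omega,m}\frac{d\theta}{(2\pi)^r},\qquad u_\omega=\sum_{\chi\in X}\chi\cdot\varphi_{\omega,\chi}|_K,\qquad u=\sum_\omega\bar\omega\,u_\omega. \]
The sums are finite, and the $\varphi_{\omega,\chi}$ are Schwartz functions for $\lambda>0$. We have $\delta_e-(P+\lambda)u=\sum_\omega\bar\omega f_\omega$, where
\[ f_\emptyset=\delta_e-(D+\lambda)u_\emptyset,\qquad f_{y\omega}=-(D^{y\bar\omega}+\lambda)u_{y\omega}-b_y^{\bar\omega}u_\omega. \]
If the truncated sums are substituted in \eqref{eq:rec}, the error consists of terms $\theta^\alpha R^d$ of degree at least $M$. We call it the \emph{formal error}.

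(1) \emph{The $f_\omega$ have vanishing moments.} In $\sum_xf_\omega(x)\chi(x)x^\alpha$, transpose the convolutions so that they act on $\chi x^\alpha$. The characters $\chi\chi'$ have the form $e^{\ii\pi\epsilon\cdot x}$ with $\epsilon\in\{0,1\}^r$. So, by Poisson summation, the terms involving $\varphi_{\omega',\chi'}$ with $\chi'\ne\chi$ vanish, and the other sums are equal to the corresponding integrals. Transposing back, we find that the moment is a multiple of the coefficient of $\theta^\alpha$ in the Taylor series of the formal error. It vanishes for $|\alpha|<M$.

(2) \emph{The $f_\omega$ decay uniformly in $\lambda$.} If $\sigma=\theta^\alpha R^d$ has degree $m\ge0$, then $|\partial_\theta^\beta\sigma|\le C_\beta\,p^{(m-|\beta|)/W}$ uniformly in $\lambda$. By a dyadic decomposition in $p$, the inverse Fourier transform of $\psi\sigma$ is $O(\la x\ra^{-m})$. Each derivative in $\lambda$ lowers the degree by $W$.

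In $f_\omega$, expand each $\varphi(t^{-1}x)$ by Taylor's formula, with a remainder involving $M+W$ derivatives. The $j$-th coordinate of $t^{-1}x-x$ is $O(\la x\ra^{\deg\theta_j-1})$, so $\la\cdot\ra$ is comparable to $\la x\ra$ on the segment from $x$ to $t^{-1}x$. Hence the remainders and their first $i$ derivatives in $\lambda$ are $O(\la x\ra^{Wi-M})$. The Fourier transform of the Taylor polynomials is a sum of $\psi$ times terms of degree at least $M$, of terms containing a derivative of $\psi$, and of $-\psi$ if $\omega=\emptyset$. The last two kinds are smooth in $(\theta,\lambda)$ up to $\lambda=0$. So $f_\omega$ and its first $i$ derivatives in $\lambda$ are $O(\la x\ra^{Wi-M})$.

(3) For large $M$, Lemma \ref{lem:divide} applies to these derivatives, with $m$ as large as we like. By Lemma \ref{lem:local}, the first $i$ derivatives of
\[ \Gc(\lambda)-u(e)=\sum_\omega\la(P+\lambda)^{-1}\bar\omega f_\omega,\delta_e\ra \]
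are bounded. Finally $u(e)=\sum_\chi\sum_{\omega\text{ closed}}\chi(\bar\omega)\varphi_{\omega,\chi}(x_\omega)$. Expand $e^{\ii x_\omega\cdot\theta}$ in these integrals. The terms of degree at least $M-W$, including the remainder, give functions with $i$ bounded derivatives. By \eqref{eq:polar} and \eqref{eq:sing}, the other terms give $\sum_{n<M}a_ns_n$, up to a smooth function on $[0,1]$.
\end{proof}

\subsection{Summing over closed words}

\begin{prop}\label{prop:size}
As $n\to\infty$ through even integers, $|a_n|^{1/n}\asymp n/\log^2n$.
\end{prop}

\begin{proof}
Let $n$ be large and even. Consider a closed word $\omega$ with $k$ cheap letters, $j$ expensive letters and area $v$, such that $\ell=n-Wk-Hj\ge0$. There are at most $C^n$ such words. Put
\[ M_\ell(v)=\frac1{\ell!}\int|v\cdot\theta|^\ell d\mu,\qquad\wt(\omega)=\kappa^k\binom{\rho_n+k+j}{k+j}M_\ell(v). \]

(1) \emph{The contribution of one word.} Expand $\sigma_\omega$ as a sum of products, in which copies of $R$ alternate with terms $A_m$ coming from the $b_y$ or from the $D'$. Write $e^{\ii x_\omega\cdot\theta}$ as $e^{-\ii v\cdot\theta}$ times the exponential of the higher levels. The part of degree $m$ of this second factor has coefficients of total size at most $(Cn^{1/10})^m$, and we count it as having excess $m$. A product of total excess $m\le\ell$ contributes to $a_n(\omega,\chi)$ after multiplication by $(-\ii v\cdot\theta)^{\ell-m}/(\ell-m)!$.

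If $j=m=0$, the only product is $(-\kappa p^2)^kR^{1+k}$. Here $\ell$ is even and $W\equiv2\bmod4$, so its contribution is exactly
\[ (-1)^{k+\ell/2}\wt(\omega)=(-1)^{n/2}\wt(\omega). \]

In general, the factors coming from some $D'$, and the factors of cheap letters other than $\kappa p^2$, have excess at least $2$. So there are at most $m/2$ of them. There are at most $C^{m+j}n^{m/2}$ ways to place them and to distribute the excess. For each way, the coefficients have total size at most $\kappa^kC^{m+j}n^{m/10}$. There are at most $m/10$ factors $\ii\,\partial/\partial\theta$. Each turns an expression $p^{d'}\theta^\alpha R^{1+d}$ into a combination of such expressions, with total size at most $Cn$, and raises $d$ by at most $1$.

The outcome is a combination of expressions $p^{d'}\theta^\alpha R^{1+d}$ with $|\alpha|\le C(m+j)$ and $d\le k+j+m$. As $p=1$ on the support of $\mu$, the products of excess $m$ contribute at most
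\begin{equation}\label{eq:excess}
\kappa^k\,C^{m+j}\,n^{0.7m}\binom{\rho_n+k+j+m}{k+j+m}M_{\ell-m}(v).
\end{equation}

(2) \emph{Small areas.} If $|v|\le n^{1.95}$, then $M_{\ell-m}(v)\le C^nn^{0.95(\ell-m)}$. The binomial coefficient is at most $C^n$. So all these words together contribute at most $C^nn^{0.95n}$ in modulus.

(3) \emph{Large areas.} If $|v|\ge n^{1.9}$, then $k+j\ge cn^{0.95}$. Raising $m$ by one therefore multiplies the binomial coefficient in \eqref{eq:excess} by at most $Cn^{0.05}$. Moments are log-convex, so
\begin{equation}\label{eq:ratio}
\frac{M_i(v)}{M_{i-1}(v)}\ge\frac{\|v\|_1}i\ge cn^{0.9}\qquad\text{for }1\le i\le n.
\end{equation}
Hence \eqref{eq:excess} is at most $C^j(Cn^{-0.15})^m\wt(\omega)$. Summing over $m$, we get, uniformly in $\omega$,
\[ |a_n(\omega,\chi)|\le2C^j\wt(\omega),\qquad\text{and}\quad a_n(\omega,\chi)=(-1)^{n/2}(1+o(1))\wt(\omega)\ \text{ if }j=0. \]

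(4) \emph{Expensive letters.} Let $\Omega_n$ be the sum of $\wt(\omega)$ over the words with $j=0$ and $|v|\ge n^{1.9}$. Suppose now that $j\ge1$ and $|v|\ge n^{1.95}$. Let $\omega'$ be given by Lemma \ref{lem:round}, for the exponent $\max(\ell,1)$. Its area $v'$ satisfies $|v'|\ge n^{1.9}$ and $M_\ell(v')\ge M_\ell(v)$. By the choice of $H$, we have $n-Wk'\ge\ell+4j$. Using \eqref{eq:ratio} and $k+j\le k'\le k+C_0j$, we get
\[ \wt(\omega)\le(Cn^{-3.6})^j\wt(\omega'). \]
For given $j$, each $\omega'$ comes from at most $(Cn^3)^j$ words. So the total contribution of these words is $O(n^{-0.6}\Omega_n)$.

Closed words in cheap letters satisfy $\chi(\bar\omega)=1$ for all $\chi\in X$. Altogether,
\begin{equation}\label{eq:main}
a_n=(-1)^{n/2}\,C_p|X|\,(1+o(1))\,\Omega_n+O(C^nn^{0.95n}).
\end{equation}

(5) \emph{The size of $\Omega_n$.} Put $\varrho=n/\log^2n$, so that $\sqrt n\le\varrho\le n$. A closed cheap word of length $k=\tau n/\log n$ has $|v|\le Ck^2$. Since $n^\ell/\ell!\le e^n$, we get
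\[ \wt(\omega)\le C^n(k^2/n)^\ell=C^n(\tau^2\varrho)^{n-Wk}\le C^n\varrho^n\big(\max(1,\tau)^2e^{-\tau}\big)^n\le(C'\varrho)^n. \]
Conversely, take $\xi,\xi'\in\Xi$ with nonzero bracket, and $q=\lfloor n/\log n\rfloor$. The word $\omega=\xi^q\xi'^q\xi^{-q}\xi'^{-q}$ has $|v|\ge cn\varrho$, so
\[ \wt(\omega)\ge c^n\varrho^{n-4Wq}\ge(ce^{-4W}\varrho)^n. \]
Thus $\Omega_n^{1/n}\asymp\varrho$, and the last term of \eqref{eq:main} is negligible.
\end{proof}

\subsection{Conclusion}

Let $S$ be given by Proposition \ref{prop:set}. It contains $\Hc$, so it generates $G$ and contains $S_0$. The function
\[ \Psi_S(x)=\Big\la\Big(x+\sum_{g\in S}g\Big)^{-1}\delta_e,\delta_e\Big\ra=\kappa\,\Gc\big(\kappa(x-c_S)\big) \]
is analytic for $x>c_S$. For large $x$ it is equal to $x^{-1}\Gamma_{(G,S)}(-1/x)$.

By Proposition \ref{prop:size}, $|a_{Wn}|^{1/n}\asymp(n/\log^2n)^W$. By Theorem \ref{thm:growth}, the series $\sum a_{Wn}x^n$ is not $D$-algebraic over $\C(\{x\})$. By Propositions \ref{prop:extract} and \ref{prop:expand}, the function $\Psi_S$ satisfies no nontrivial algebraic differential equation with coefficients analytic at $c_S$. In particular $\Gamma_{(G,S)}$ is not $D$-algebraic.

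Now choose sets $S_1,S_2,\ldots$ with $c_{S_1}<c_{S_2}<\cdots$. Suppose that $\Gamma_{(G,S_1)},\ldots,\Gamma_{(G,S_i)}$ and their derivatives are algebraically dependent over $\C(z)$, with $i$ minimal. Changing variables, we get an algebraic differential equation for $\Psi_{S_i}$ on $(c_{S_i},\infty)$. Its coefficients are polynomials in $x$ and in the derivatives of $\Psi_{S_1},\ldots,\Psi_{S_{i-1}}$. They are analytic at $c_{S_i}$, and they are not all zero, by minimality of $i$. This is a contradiction. \qed

\section{Final remarks}

\subsection{The role of the commutator}

The divergence in Proposition \ref{prop:size} comes only from the quadratic growth of the area in the virtually $2$-step quotient $G/K_3$. The rapidly increasing weights $w_i$ make the deeper levels of $K$ negligible. Lemma \ref{lem:round} does the same for the generators outside $\la\Xi\ra$, and in particular for the finite extension.

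\subsection{Arbitrary generating sets}

By Bishop's theorem, Theorem \ref{thm:main} covers all the virtually nilpotent groups for which its conclusion can hold. It does not cover all generating sets. It is natural to expect that, in these groups, \emph{no} finite symmetric generating set has a $D$-algebraic Green series; compare \cite[Remark 1.4]{PS}. We do not prove this.

For an arbitrary $S$ we have no control on the bottom of the spectrum, so one would have to work at the top. There the polynomial $p$ is replaced by a sub-Laplacian, and we do not know a substitute for the constant sign in \eqref{eq:main}.

\end{document}
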